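\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[The Schwarzian and hyper-CR structures]{The Schwarzian derivative and the point invariants of hyper-CR Einstein--Weyl structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunajski and Kry\'nski on third-order ODEs whose solution spaces are hyper-CR Einstein--Weyl. The criterion and its invariance both follow from the covariance of one linear operator. We also correct the degenerate case, where one equation has to be added.
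\end{abstract}
\maketitle

\section{Introduction}
Let $B$ be the three-dimensional space of solutions of
$$
x'''=F(t,x,x',x''),\eqno{(F)}
$$
and let $Z$ be the $(t,x)$-plane. The solutions through a point $z\in Z$ form a surface $\xi_z\subset B$. These surfaces are null for a Lorentzian conformal structure $[h]$ exactly when the W\"unschmann invariant $W$ vanishes \cite{Ch}. Cartan \cite{C0,C} found a second invariant which decides whether they are also totally geodesic for a Weyl connection $D$. If they are, then $(D,[h])$ is Einstein--Weyl.

An Einstein--Weyl structure is hyper-CR if it has a Lax pair with no derivative in the spectral parameter \cite{D}. We call the equation $(F)$ \emph{hyper-CR} if $B$ carries a Lorentzian hyper-CR Einstein--Weyl structure for which all the $\xi_z$ are null and totally geodesic. Dunajski and Kry\'nski \cite{DK} detect such equations by a 3-form $\II$ and a 2-form $\JJ$ on $J^2(\R,\R)$. These forms, recalled in (\ref{forms}), are defined where $\p_{x''}^3F\neq0$. As in \cite{DK}, everything is local and smooth.

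\begin{theorem}\label{main}
{\rm (a)} Suppose that $\p_{x''}^3F\neq0$. Then $(F)$ is hyper-CR if and only if
$$
W=0,\qquad \II=0,\qquad \JJ=0.
$$
The hypothesis is preserved by point transformations, and $W,\II,\JJ$ are relative point invariants.

{\rm (b)} Suppose that $\p_{x''}^3F\equiv0$. Then $(F)$ is hyper-CR if and only if it is point equivalent to one of the two inequivalent equations
\be\label{models}
x'''=0,\qquad x'''=\frac{3(x'')^2}{2x'}.
\ee
\end{theorem}

This is \cite[Theorem 1.1]{DK} with one correction. It is asserted there that $\p_{x''}^3F\equiv0$ makes $(F)$ point trivial, so only the first equation in (\ref{models}) is listed. The second is hyper-CR and not trivial, and its forms $\II,\JJ$ are undefined. Our argument also gives a criterion with no hypothesis on $\p_{x''}^3F$, stated after Step 2 below.

The only earlier proof known to us is that of \cite{DK}. We keep two of its ideas: to reduce the problem to a Schwarzian equation, and to find the level sets of a solution by differentiating three times in $x''$. The labour in \cite{DK} lies in three places. The reduction quotes the correspondence between Veronese webs and ODEs and the theory of projective vector fields. The form $\JJ$ is obtained by passing to adapted coordinates and then eliminating the derivatives of the coordinate change. Finally, the transformation laws of $\II$ and $\JJ$, which contain derivatives of $F$ of order up to eight, rest on direct computations that are not displayed.

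We replace all three by the elementary identity (\ref{cov}), applied to two different one-forms. The first application gives the Schwarzian equation $Q=0$ and shows that $Q$ is independent of coordinates. The second expresses $\JJ$ through $dQ$. No elimination is needed, the transformation laws can be read off, and $\JJ$ is seen to be invariant without the assumptions $W=\II=0$ made in \cite{DK}.

The identity (\ref{cov}) and the formula for the variation of the Schwarzian are classical \cite{Wil,OT}. Obtaining $W$ from the linearised equation follows Doubrov \cite{Db}. The expression that we use for $\JJ$ occurs in Kry\'nski's equation for totally geodesic connections \cite[Section 4]{K}. The proof of (b) uses a Lorentzian form of the structure equations of Gauduchon and Tod \cite{GT}. The extra equation is the counterpart of the round sphere with its two hyper-CR structures \cite{CP}, and its non-triviality is known \cite{GN}.

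\section{ODEs, one-forms and parameters}
\subsection{Preliminaries}
Use coordinates $(t,x_0=x,x_1,x_2)$ on $J^2=J^2(\R,\R)$, write $\p_i=\p/\p x_i$, and put
$$
X=\p_t+x_1\p_0+x_2\p_1+F\p_2,
$$
$$
\om_0=dx_0-x_1dt,\qquad \om_1=dx_1-x_2dt,\qquad \om_2=dx_2-Fdt.
$$
A prime denotes the Lie derivative along $X$. It commutes with $d$, and
\be\label{basic}
df=f'dt+\sum_i(\p_if)\om_i,\qquad
\om_0'=\om_1,\quad \om_1'=\om_2,\quad \om_2'=\sum_i(\p_iF)\om_i.
\ee
The space $B$ is the quotient of $J^2$ by $X$. One-forms on $B$ are identified with one-forms $\sigma$ on $J^2$ such that $\sigma(X)=0$ and $\sigma'=0$. A point of $J^2$ is a pair $(b,z)$ with $b\in\xi_z$. Since $\om_0$ annihilates $X$ and the fibres of $J^2\to Z$, its value at $(b,z)$ is a conormal to $\xi_z$ at $b$.

We regard a point transformation as a new choice of coordinates $(\tilde t,\tilde x)$ on $Z$, and hence on $J^2$. It rescales $\om_0$ and replaces $X$ by $X/\gamma$, where $\gamma=X(\tilde t)$. The functions $\tilde t,\tilde x_0,\tilde x_1$ do not involve $x_2$, and $\tilde x_2$ is affine in $x_2$. Therefore the operator $\p_2^3$ is only multiplied by a nowhere zero function.

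\subsection{The linearised equation}
By (\ref{basic}), $\om_0$ satisfies a linear equation of third order. We remove its second-order term in the usual way. Put $a=\frac13\p_2F$, choose $\rho\neq0$ with $\rho'=-a\rho$, and let $\theta=\rho\om_0$. Then
\begin{align*}
\rho\om_1&=\theta'+a\theta,\qquad \rho\om_2=\theta''+2a\theta'+(a'+a^2)\theta,\\
\rho\om_2'&=\theta'''+3a\theta''+3(a'+a^2)\theta'+(a''+3aa'+a^3)\theta.
\end{align*}
The last formula in (\ref{basic}) becomes
\be\label{lin}
P\theta=W\theta,\qquad\text{where}\quad P\sigma=\sigma'''-K\sigma'-\tfrac12K'\sigma
\ee
and
\be\label{KW}
K=\p_1F-3a'+3a^2,\qquad W=\p_0F+a\,\p_1F+2a^3-a''-\tfrac12K'.
\ee
Here $W$ is the W\"unschmann invariant, and $K$ is called $K_1$ in \cite{DK}.

\subsection{Change of parameter}
A \emph{parameter} is a function $\la(t,x)$ such that $g=\la'=\la_t+x_1\la_x$ is nowhere zero. Given a parameter, set
$$
u=\frac{g'}{g},\qquad S=u'-\tfrac12u^2,\qquad Q=Q_\la=\frac{K+2S}{g^2}.
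$$
Thus $S$ is the Schwarzian derivative $\{\la,t\}$ along the solutions. For functions and forms put $\nabla\sigma=\sigma'/g$, and define
$$
P_\la\sigma=\nabla^3\sigma-Q\nabla\sigma-\tfrac12(\nabla Q)\sigma.
$$
For any one-form $\sigma$ the product rule gives, in turn,
\begin{gather*}
\nabla(g\sigma)=\sigma'+u\sigma,\qquad g\nabla^2(g\sigma)=\sigma''+u\sigma'+u'\sigma,\\
g^2\nabla^3(g\sigma)=\sigma'''+2S\sigma'+S'\sigma.
\end{gather*}
The other two terms of $g^2P_\la(g\sigma)$ add up to $-g^2Q\sigma'-\frac12(g^2Q)'\sigma$. As $g^2Q=K+2S$, we obtain
\be\label{cov}
P\sigma=g^2P_\la(g\sigma).
\ee

Apply this first to $\sigma=\theta$. By (\ref{lin}), the form $\eta=g\theta$ satisfies
\be\label{eta}
\nabla^3\eta=Q\nabla\eta+\big(\tfrac12\nabla Q+g^{-3}W\big)\eta .
\ee
The forms $\eta,\nabla\eta,\nabla^2\eta$ are independent, and for any function $f\neq0$
$$
\nabla^3(f\eta)\equiv3(\nabla f)\nabla^2\eta \mod \eta,\nabla\eta .
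$$
So if $\nabla^3(f\eta)$ is a combination of $f\eta$ and $\nabla(f\eta)$, then $\nabla f=0$, and the coefficients are those of (\ref{eta}).

This has two consequences. First, on functions and on forms annihilating $X$, the operator $\nabla$ is the Lie derivative along $X/X(\la)$, so it does not depend on the coordinates. A change of coordinates merely rescales $\eta$, and so leaves the coefficients of (\ref{eta}) unchanged. Second, $\nabla^3$ kills some nowhere zero multiple of $\om_0$ if and only if $Q=W=0$. In the coordinates $(b,\la)$ on $J^2$ we have $\nabla=\p/\p\la$, so such a multiple is one that is quadratic in $\la$. Its three coefficients are independent because $\om_0,\om_1,\om_2$ are. This proves

\begin{proposition}\label{propQ}
For a fixed parameter $\la$, the functions $Q_\la$ and $g^{-3}W$ do not depend on the coordinates on $Z$. They both vanish if and only if $\om_0$ is proportional to
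$$
e(\la)=e_0+\la e_1+\la^2e_2
$$
for some coframe $(e_0,e_1,e_2)$ on $B$.
\end{proposition}

\section{Hyper-CR structures and the Schwarzian equation}
A Lax pair with no derivative in the spectral parameter $c\in\RP^1$ has the form $V_1-cV_2$, $V_2-cV_3$, where $(V_3,V_2,V_1)$ is a frame on $B$. In the dual coframe $(e_0,e_1,e_2)$ its span is $\ker e(c)$. Thus the hyper-CR Einstein--Weyl structures are those given by coframes with
\be\label{frob}
e(c)\wedge de(c)=0\quad\text{for every constant }c.
\ee
The planes $\ker e(c)$ are the null planes of $[h]$, and their integral surfaces are totally geodesic for $D$ \cite{DMT,D}. This is also the definition used in \cite{DK}.

Suppose that $(F)$ is hyper-CR. The surfaces $\xi_z$ are null, so $\om_0$ is proportional to $e(\la)$ for a smooth map $\la\colon J^2\to\RP^1$. After a constant M\"obius transformation we may assume that $\la$ is finite. A totally geodesic surface is locally determined by one tangent plane, so each $\xi_z$ is an integral surface of a single $\ker e(c)$. Hence $\la$ is a function on $Z$. It is a parameter because $\om_0\wedge\om_0'\neq0$.

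Conversely, suppose that $\om_0$ is proportional to $e(\la)$ for a parameter $\la$. For $c$ in an interval, the surfaces $\xi_z$ with $\la(z)=c$ foliate $B$ and are tangent to $\ker e(c)$. So (\ref{frob}) holds on this interval, and then for all $c$, as it is polynomial in $c$. Thus $(F)$ is hyper-CR. Together with Proposition \ref{propQ} this gives

\begin{proposition}\label{propcrit}
The equation $(F)$ is hyper-CR if and only if $W=0$ and $Q_\la=0$ for some parameter $\la$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}(a)}
The forms in the theorem are
\be\label{forms}
\II=d\alpha\wedge\alpha,\qquad \JJ=(dK+2P\alpha)\wedge\alpha,
\ee
where
$$
\alpha=dt-\Psi\om_0,\qquad \Psi=\frac{\p_2^3K}{2\p_2^3F}.
$$
They are the forms of \cite{DK}. Indeed, (\ref{basic}) and the product rule give $dK+2P\alpha=\sum J_i\om_i$ with the coefficients listed there:
\begin{align*}
J_0&=\p_0K+2K\Psi'+K'\Psi-2\Psi'''-2\Psi\,\p_0F,\\
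J_1&=\p_1K+2K\Psi-6\Psi''-2\Psi\,\p_1F,\\
J_2&=\p_2K-6\Psi'-2\Psi\,\p_2F.
\end{align*}

We compute two derivatives of $Q_\la$, for an arbitrary parameter $\la$, in terms of
$$
\ep=d\la-g\alpha=(\la_x+g\Psi)\,\om_0 .
$$
The functions $g$ and $g'-\la_xx_2$ do not involve $x_2$, and $g''-\la_xF$ is affine in $x_2$. Since $S=g''/g-\frac32(g'/g)^2$, it follows that
\be\label{S}
S=\frac{\la_x}{g}F-\frac{3\la_x^2}{2g^2}x_2^2+(\text{terms affine in }x_2).
\ee
Hence
\be\label{A}
g^3\p_2^3Q=g\,\p_2^3K+2\la_x\p_2^3F=2(\la_x+g\Psi)\,\p_2^3F,
\ee
so $\p_2^3Q$ and $\ep$ vanish at the same points.

Next, the prime commutes with $d$, so
$$
\nabla d\la=\frac{dg}{g},\qquad \nabla^2d\la=\frac{du}{g},\qquad
\nabla^3d\la=\frac{du'-u\,du}{g^2}=\frac{dS}{g^2}.
$$
As $dK+2dS=g^2dQ+2Qg\,dg$, this gives $dK+2g^2P_\la(d\la)=g^2(dQ-(\nabla Q)d\la)$. Now apply (\ref{cov}) to $\sigma=\alpha$ and use $g\alpha=d\la-\ep$. The result is
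\be\label{B}
dK+2P\alpha=g^2\big(dQ-(\nabla Q)d\la-2P_\la\ep\big).
\ee
In particular,
\be\label{key}
\text{if }\ep=0,\quad\text{then}\quad \II=0\quad\text{and}\quad \JJ=g\,dQ\wedge d\la .
\ee

\subsubsection*{Step 1 -- necessity}
If $(F)$ is hyper-CR, then $W=0$ and $Q_\la=0$ for some $\la$. By (\ref{A}) we have $\ep=0$, and (\ref{key}) gives $\II=\JJ=0$.

\subsubsection*{Step 2 -- sufficiency}
Let $W=\II=\JJ=0$. By the Frobenius theorem, some nowhere zero multiple of $\alpha$ is exact, say $d\la$. Since $\alpha$ is a combination of $dt$ and $dx$ with $\alpha(X)=1$, the function $\la$ is a parameter and $\ep=0$. By (\ref{key}), $Q_\la=q(\la)$ for a function $q$ of one variable. Solve the ODE $2\{\chi,\la\}=-q(\la)$ for a function $\chi(\la)$ with $\dot\chi=d\chi/d\la\neq0$. The chain rule for the Schwarzian gives
$$
Q_{\chi(\la)}=\dot\chi^{-2}\big(Q_\la+2\{\chi,\la\}\big)=0.
$$
So $(F)$ is hyper-CR by Proposition \ref{propcrit}. In particular its Cartan invariant vanishes.

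\smallskip
Neither (\ref{key}) nor Step 2 used the formula for $\Psi$. Also, if $Q_\la=0$, then the choice $\Psi=-\la_x/g$ makes $\ep=0$, and the first equality in (\ref{A}) holds for every $F$. Thus \emph{an arbitrary equation $(F)$ is hyper-CR if and only if $W=0$ and $\II=\JJ=0$ for some smooth solution $\Psi$ of $2\Psi\,\p_2^3F=\p_2^3K$.}

\subsubsection*{Step 3 -- invariance}
Fix $m\in J^2$ and consider the condition $\p_2^3Q_\la(m)=0$ on parameters defined near $m$. It does not depend on the coordinates, since $Q_\la$ is unchanged and $\p_2^3$ is only rescaled. The numbers $g(m)\neq0$ and $\la_x(m)$ can be chosen freely. So, by the first equality in (\ref{A}), $\p_2^3F(m)\neq0$ exactly when some parameters satisfy the condition and others do not. Hence the hypothesis of (a) is invariant.

Take a parameter satisfying the condition. Then $g\alpha=d\la=\tilde g\tilde\alpha$ at $m$, where the tilde refers to the new coordinates. Since $\tilde g=g/\gamma$ and $m$ is arbitrary, $\tilde\alpha=\gamma\alpha$. It follows that for every parameter the form $\ep$ is independent of the coordinates. It annihilates $X$, so the bracket in (\ref{B}) is independent of them too. With Proposition \ref{propQ} we conclude that
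$$
\tilde W=\gamma^{-3}W,\qquad \tilde\II=\gamma^2\II,\qquad \tilde\JJ=\gamma^{-1}\JJ .
$$
This completes the proof of (a).\qed

\subsection{Proof of Theorem \ref{main}(b)}
Both equations (\ref{models}) have $K=W=0$. For the second this follows from (\ref{KW}), because $a=x_2/x_1$, $a'=\frac12a^2$, $a''=\frac12a^3$ and $\p_1F=-\frac32a^2$. So both are hyper-CR, with $\la=t$. For the first, (\ref{S}) shows that $Q_\la=0$ forces $\la_x=0$. For the second, $Q_\la=0$ has the two functionally independent solutions $t$ and $x$. By Proposition \ref{propQ} the equations are inequivalent. It remains to show that there are no others.

Let $(F)$ be hyper-CR. Take a solution of $Q_\la=0$, vanishing at the base point, as the variable $t$. Then $K=W=0$, so $\theta'''=0$ and $\theta=e(t)$ on $J^2\subset B\times\R$. Let $\delta$ be the exterior derivative along $B$ at fixed $t$. As $\theta=\rho\,\delta x_0$, we have $\delta\theta=\phi\wedge\theta$ with $\phi=\delta\rho/\rho$. Expand
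$$
\phi'=-\delta a=\kappa\theta''+s\theta'+r\theta .
$$
Evaluating on $\p_2$ gives
\be\label{kappa}
\p_2^2F=-3\kappa\rho .
\ee
The coefficients of $\theta''\wedge\theta'$ and $\theta''\wedge\theta$ in
$$
0=(\phi\wedge\theta)'''=\phi'''\wedge\theta+3\phi''\wedge\theta'+3\phi'\wedge\theta''
$$
are $3\kappa'$ and $\kappa''+2(s'-r)$. So $\kappa'=0$ and $r=s'$. Hence $\kappa$ and $\nu=\phi-\kappa\theta'-s\theta$ are a function and a one-form on $B$, and
\be\label{str}
\delta\theta=(\nu+\kappa\theta')\wedge\theta .
\ee

Now assume that $\p_2^3F\equiv0$, a condition which is invariant by Step 3. By (\ref{kappa}) it says that $(d\kappa+\kappa\nu)(\p_2)=0$, that is, $(d\kappa+\kappa\nu)\wedge\theta\wedge\theta'=0$. Since
$$
\theta\wedge\theta'=e_0\wedge e_1+2t\,e_0\wedge e_2+t^2e_1\wedge e_2,
$$
we get $d\kappa+\kappa\nu=0$. Apply $\delta$ to (\ref{str}), using $\delta\theta'=\nu\wedge\theta'+\kappa\theta''\wedge\theta$. This gives
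$$
0=\big(d\nu+(d\kappa+\kappa\nu)\wedge\theta'\big)\wedge\theta=d\nu\wedge\theta
$$
for all $t$, so $d\nu=0$. We may multiply $\rho$ by any function $f\neq0$ on $B$, which changes $(\nu,\kappa)$ to $(\nu+df/f,\kappa/f)$. Use this to make $\nu=0$. Then $\kappa$ is constant, and a constant $f$ makes it $0$ or $1$. Now (\ref{str}) reads
$$
de_0=-\kappa\,e_0\wedge e_1,\qquad de_1=-2\kappa\,e_0\wedge e_2,\qquad de_2=-\kappa\,e_1\wedge e_2 .
$$

By the Frobenius theorem, two coframes with the same structure constants are related by a local diffeomorphism matching any given base points. Extended by the identity in $t$, this map preserves $t$, $X$ and $\theta$. It therefore preserves the fibres $dt=\theta=0$ of $J^2\to Z$, and induces a point transformation taking solutions to solutions. So $(F)$ is determined up to point equivalence by $\kappa\in\{0,1\}$. By (\ref{kappa}), the equations (\ref{models}) realise these two values.\qed

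\section{Examples}
\noindent
{\bf 1.} Consider, for $x',x''>0$,
$$
x'''=\frac{3(x'')^2}{x'}+\frac{(x'')^{3/2}}{(x')^{1/2}}.
$$
With $w=(x_2/x_1)^{1/2}$ we have $F=x_1(3w^4+w^3)$ and $w'=w^3+\frac12w^2$. Then (\ref{KW}) gives $K=-3w^4-2w^3$ and $W=0$. Hence $\Psi=-1/x_1$ and $\alpha=dx/x_1$, so Step 2 selects $\la=x$. Its Schwarzian is $S=\frac32w^4+w^3$. Thus $Q_\la=0$, and $\II=\JJ=0$ by (\ref{key}). The substitution $(\tilde t,\tilde x)=(x,-t)$ turns the equation into the Nil example $x'''=(x'')^{3/2}$ of \cite{DK}.

\vskip 2ex
\noindent
{\bf 2.} The equation of circles in the plane,
$$
x'''=\frac{3x'(x'')^2}{1+(x')^2},
$$
defines an Einstein--Weyl structure \cite{GN} and has $\p_2^3F\equiv0$. Here $K=-3x_2^2/(1+x_1^2)$. By (\ref{S}), the coefficient of $x_2^2$ in $K+2S$ is
$$
-\frac{3(\la_t^2+\la_x^2)}{(1+x_1^2)\,g^2},
$$
which is non-zero for every parameter. So this equation is not hyper-CR, and part (b) cannot be absorbed into part (a) by declaring $\II$ and $\JJ$ to be zero when $\p_2^3F\equiv0$.

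\end{document}
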